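\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{restated}{Theorem \ref{thm:main}}

\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Optimal Two-Dimensional Reed--Solomon Insdel Codes\\ from One Quadratic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear code of length $n$ and dimension two corrects at most $n-3$ insertions and deletions (insdel errors). Con, Shpilka and Tamo proved that explicit Reed--Solomon codes reach this limit over fields of size $O(n^3)$, which is the smallest possible order. Their proof solves a system of three equations in six unknowns. A recent proof by Qiu, Zhu, Li and Ling uses M\"obius transformations and cross-ratios.

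This note gives a simpler proof. We evaluate at the roots of $X^{r+1}-X+1$, where $r$ is a prime power. If two distinct nonconstant codewords share a symbol, then taking an $r$th power shows that its evaluation point solves a fixed nontrivial quadratic equation. Hence they share at most two symbols. The argument is the same in every characteristic and for every ordering of the points, and it gives length $r+1$ over $\F_{r^3}$.
\end{abstract}

\section{Introduction}

A channel that inserts and deletes symbols leaves the receiver unsure of the position from which each symbol came. For instance, one deletion and one insertion turn $01234$ into $12340$, in which no symbol occupies its original place. We refer to such operations as \emph{insdel errors}.

For Reed--Solomon codes, losing the positions means seeing values of a polynomial without knowing where it was evaluated. Whether the polynomial can still be identified depends on the choice of evaluation points. In dimension two, the best one can ask is that any three surviving symbols identify it, and the question is how small a field allows this.

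Con, Shpilka and Tamo \cite{CST24} showed that for length $n$ the answer is $\Theta(n^3)$, by giving a construction that matches their earlier lower bound. Here we give a short, self-contained proof of their theorem. It uses only the Frobenius map and elementary facts about roots of polynomials in one variable.

\subsection{Basic definitions and notation}

The letters $q$ and $r$ stand for prime powers, and $\F_q$ is the field with $q$ elements. In an algebraic closure $\overline{\F}_r$ of $\F_r$ we have $(u\pm v)^r=u^r\pm v^r$, and $\F_{r^3}$ is the set of solutions of $x^{r^3}=x$.

\begin{defi}
A \emph{deletion} removes one symbol from a word, and an \emph{insertion} adds one symbol at an arbitrary place. A code \emph{corrects $t$ insdel errors} if no word can be reached from two different codewords by at most $t$ such operations on each.
\end{defi}

\begin{defi}[Reed--Solomon codes]
An \emph{evaluation vector} is a list $(\alpha_1,\ldots,\alpha_n)$ of distinct elements of $\F_q$. The associated $[n,k]_q$ \emph{RS-code} consists of the words $c_f=(f(\alpha_1),\ldots,f(\alpha_n))$, where $f\in\F_q[X]$ has degree less than $k$.
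\end{defi}

\subsection{Related work}

\paragraph{RS-codes against insdel errors.}
The half-Singleton bound of Cheng, Guruswami, Haeupler and Li \cite{CGHL21} limits a two-dimensional linear code to $n-3$ insdel errors. RS-codes attaining this limit were found over successively smaller fields \cite{DLTX21,LX21,CST23,CST24}, as shown in Table~\ref{tab:history}. Every such code has $q=\Omega(n^3)$ \cite{CST23}.

\paragraph{Proofs of the cubic bound.}
The constructions of \cite{CST24} use the points $\delta+\delta^{-1}\gamma$ or $\delta+\delta^2\gamma$, where $\delta\in\F_r^*$ and $\gamma$ has degree three over $\F_r$. A determinant criterion from \cite{CST23} is expanded in the basis $1,\gamma,\gamma^2$, and the resulting three equations in six unknowns are solved by elimination. Depending on the characteristic, one or the other construction reaches length $r-1$ over $\F_{r^3}$.

The work closest to ours is by Qiu, Zhu, Li and Ling \cite{QZLL26}, who reach length $r+1$ in every characteristic. They first express the correction property as the distinctness of the ratios $(z-x)/(y-x)$ of triples of evaluation points \cite[Lemma 7]{QZLL26}. They then take a M\"obius image of the projective line over $\F_r$, and use cross-ratios to show that its ratios cover $\F_{r^3}\setminus\F_r$ exactly once \cite[Lemma 24 and Theorem 25]{QZLL26}. They also prove that, for $r\ge3$, no larger subset of $\F_{r^3}$ works in every ordering.

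\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Work & Field size & Length over $\F_{r^3}$\\
\hline
\cite{DLTX21} & exponential & --\\
\cite{LX21} & $O(n^5)$ & --\\
\cite{CST23} & $O(n^4)$ & --\\
\cite{CST24} & $O(n^3)$ & $r-1$\\
\cite{QZLL26} and this note & $O(n^3)$ & $r+1$\\
\hline
\end{tabular}
\caption{Two-dimensional RS-codes correcting $n-3$ insdel errors.}
\label{tab:history}
\end{table}

\subsection{Our results}

We give a new proof of the main theorem of \cite{CST24}.

\begin{thm}\label{thm:main}
For every $n\ge3$ one can explicitly construct an $[n,2]_q$ RS-code with $q=O(n^3)$ that corrects $n-3$ insdel errors.
\end{thm}

More precisely, we show that for every prime power $r\ge n-1$, any $n$ distinct roots of $X^{r+1}-X+1$, in any order, define such a code over $\F_{r^3}$.

\begin{remark}
The two proofs described above parametrize the evaluation points and then analyze triples of them. We specify the points by an equation, which lets us examine one common symbol at a time. What remains is one quadratic equation in one unknown, into which we substitute $0$ and $1$. This replaces the determinant criterion and the elimination of \cite{CST24}. It also replaces the ratio criterion, the projective line and the cross-ratios of \cite{QZLL26}, with no loss in length.
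\end{remark}

\begin{remark}
The ingredients have appeared elsewhere. Up to sign, our points are the roots of $X^{r+1}+X+1$, a known model of Singer's difference set \cite{Sin38}. M\'esz\'aros, R\'onyai and Szab\'o \cite{MRS19} use this equation to intersect the set with its images under $x\mapsto ax$, while we need all the maps $x\mapsto ax+b$. Eliminating an $r$th power to obtain a quadratic is also a familiar device. It is used, for example, for circles in $\F_{r^2}$ in the optical orthogonal codes of Chung and Kumar \cite{CK90}. Our contribution is the resulting proof of Theorem~\ref{thm:main}, which does not invoke any of these works.
\end{remark}

\subsection{An algebraic condition}

We start by restating the goal in terms of affine maps. This step is standard (see \cite[Section 3.2]{DLTX21}), and we include its proof.

\begin{prop}\label{prop:condition}
Let $S\subseteq\F_q$. Suppose that the identity is the only map $x\mapsto ax+b$, with $a,b\in\F_q$ and $a\ne0$, that sends three distinct elements of $S$ into $S$. Then every $[n,2]_q$ RS-code with $n\ge3$ evaluation points from $S$ corrects $n-3$ insdel errors.
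\end{prop}

\begin{proof}
Suppose that some word can be reached from both $c_f$ and $c_g$ by at most $n-3$ operations. Then $c_f$ can be turned into $c_g$ by at most $2(n-3)$ operations. Exactly half of these are deletions, as the lengths are equal, so at least three symbols of $c_f$ survive. Thus
\[
f(x_i)=g(y_i),\qquad i=1,2,3,
\]
for distinct $x_1,x_2,x_3\in S$ and distinct $y_1,y_2,y_3\in S$. If one of $f,g$ is constant, the other takes that constant value three times, so $f=g$. Otherwise $g^{-1}\circ f$ is a nonconstant affine map sending each $x_i$ to $y_i$. It is therefore the identity, and again $f=g$.
\end{proof}

\section{Explicit construction with cubic field size}

We now prove the theorem, which we first recall.

\begin{restated}
For every $n\ge3$ one can explicitly construct an $[n,2]_q$ RS-code with $q=O(n^3)$ that corrects $n-3$ insdel errors.
\end{restated}

\subsection{The evaluation points}

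Let $r$ be any prime power, and let $S$ be the set of roots of $X^{r+1}-X+1$ in $\overline{\F}_r$. Neither $0$ nor $1$ is a root, and
\begin{equation}\label{eq:frob}
x^r=1-\frac1x\qquad\text{for all }x\in S.
\end{equation}
The following fact is classical.

\begin{prop}\label{prop:size}
The set $S$ has $r+1$ elements and is contained in $\F_{r^3}$.
\end{prop}

\begin{proof}
At a root $x$, the derivative of $X^{r+1}-X+1$ equals $x^r-1=-1/x\ne0$, so all $r+1$ roots are simple. Raising \eqref{eq:frob} to the $r$th power twice gives
\[
x^{r^2}=1-\frac1{x^r}=\frac1{1-x},
\qquad
x^{r^3}=\frac1{1-x^r}=x. \qedhere
\]
\end{proof}

\subsection{Verifying the condition in any characteristic}

\begin{prop}\label{prop:rigid}
Let $a,b\in\F_{r^3}$ with $a\ne0$. If $ax+b\in S$ for three distinct elements $x\in S$, then $a=1$ and $b=0$.
\end{prop}

\begin{proof}
Suppose that $x$ and $ax+b$ both lie in $S$. Applying \eqref{eq:frob} to each side of $(ax+b)^r=a^rx^r+b^r$ gives
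\[
1-\frac1{ax+b}=a^r\Bigl(1-\frac1x\Bigr)+b^r,
\]
or, after multiplying by $x(ax+b)$,
\begin{equation}\label{eq:quadratic}
x\,(ax+b-1)=(ax+b)\bigl(a^r(x-1)+b^rx\bigr).
\end{equation}
The two sides of \eqref{eq:quadratic} are polynomials in $x$ of degree at most two. They agree at three points, so they agree everywhere. Setting $x=0$ gives $0=-a^rb$, so $b=0$. Setting $x=1$ then gives $a-1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r\ge n-1$ be a prime power and let $q=r^3$. By Proposition~\ref{prop:size} we may choose $n$ distinct evaluation points from $S\subseteq\F_q$, in any order. By Propositions~\ref{prop:rigid} and~\ref{prop:condition}, the resulting $[n,2]_q$ RS-code corrects $n-3$ insdel errors.

If $r$ is the least power of a fixed prime $p$ with $r\ge n-1$, then $q<p^3n^3$. In particular, $p=2$ gives $q<8n^3$. The points can be listed deterministically in time polynomial in $n$, by evaluating $X^{r+1}-X+1$ on $\F_q$.
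\end{proof}

\begin{remark}
The points also have a closed form. The equation $z+z^r+z^{r^2}=0$ defines a two-dimensional $\F_r$-subspace of $\F_{r^3}$, the kernel of the trace. For a nonzero solution $z$, dividing the equation by $z$ shows that $-z^{r-1}\in S$. Two solutions give the same point exactly when they are proportional over $\F_r$. Hence, for a basis $u,v$ of this subspace,
\[
S=\Bigl\{-\frac{u^rt+v^r}{ut+v}\;:\;t\in\F_r\Bigr\}\cup\{-u^{r-1}\}.
\]
So $S$ is a M\"obius image of the projective line over $\F_r$, like the set in \cite{QZLL26}, and we do not claim that the codes themselves are new.
\end{remark}

\begin{remark}
For general $k$, the equation $f(x)=g(y)$ and its $r$th power, rewritten using \eqref{eq:frob}, define two curves of degree at most $k-1$ in each variable. If they have no common component, B\'ezout's theorem bounds their intersection by $2(k-1)^2$ points. Attaining the half-Singleton bound requires common subsequences of length at most $2(k-1)$. The two numbers agree at $k=2$ but not beyond it, so this argument does not yield optimal codes of larger dimension.
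\end{remark}

\end{document}
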